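\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}

\begin{document}

\title[The height zero equivalence for $\theta$-blocks]
{A direct proof of the height zero equivalence for $\theta$-blocks}
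\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$\theta$-blocks, Height Zero Conjecture, $k(B)$-Conjecture}
\subjclass[2020]{Primary 20C20; Secondary 20C15, 20C25}

\begin{abstract}
Let $\theta$ be an invariant irreducible character of a normal subgroup of a
finite group $G$. N.~Rizo divided $\Irr(G|\theta)$ into $\theta$-blocks and
showed, by means of a theorem of B.~Sambale, that the height zero conjecture
for $\theta$-blocks is equivalent to Brauer's. We prove this from textbook
block theory. One formula shows that $\theta$-blocks do not depend on the
projective representation used to define them. A good choice of that
representation then splits the relevant defect group, and the equivalence
follows by counting fixed points and lifting an idempotent. Neither transfer
in fusion systems nor the Brou\'e--Puig $*$-construction is needed. We also
give short proofs of Rizo's theorems on the $k(B)$-conjecture and on
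decomposition matrices.
\end{abstract}

\maketitle

\section{Introduction}

A statement about the characters of a finite group often has a relative
form, which concerns only the characters lying over a given character of a
normal subgroup. Fix a prime $p$. Brauer's Height Zero Conjecture says that a
$p$-block $B$ of $G$ with defect group $D$ satisfies $\chi(1)_p=|G:D|_p$ for
all $\chi\in\Irr(B)$ if and only if $D$ is abelian. To obtain a relative form,
N.~Rizo \cite{Ri} attached to each \textbf{character triple} $(G,N,\theta)$
(that is, $N\lhd G$ and $\theta\in\Irr(N)$ is $G$-invariant) a partition of
$\Irr(G|\theta)$ into \textbf{$\theta$-blocks}. Each of these comes with a
class of $p$-subgroups of $G/N$, its \textbf{$\theta$-defect groups}. She then
proposed the following.

\begin{conjA}
Let $(G,N,\theta)$ be a character triple, and let $D_\theta/N$ be a
$\theta$-defect group of a $\theta$-block $B_\theta$. If $\theta$ has an
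extension to $D_\theta$, then $D_\theta/N$ is abelian exactly when every
$\chi\in B_\theta$ satisfies $(\chi(1)/\theta(1))_p=|G:D_\theta|_p$.
\end{conjA}

Our purpose is to simplify the proof of the main theorem of \cite{Ri},
including the fact that $\theta$-blocks and $\theta$-defect groups are well
defined.

\begin{thmB}
Conjecture A holds for all character triples if and only if Brauer's Height
Zero Conjecture holds for all finite groups.
\end{thmB}

Brauer's conjecture has since been proved (see \cite{KM}, \cite{MNST} and the
references there), so Conjecture A is true. We shall not use this.

The other two theorems announced in \cite{Ri} will follow from a single
observation about reduction modulo $p$.

\begin{thmC}
The inequality $|\Irr(B)|\le |D|$ holds for all blocks $B$ of finite groups
and their defect groups $D$ if and only if $|B_\theta|\le|D_\theta/N|$ holds
for all $\theta$-blocks of character triples and their $\theta$-defect groups.
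\end{thmC}

\begin{thmD}
Let $B$ be a block of $G$, let $Z\le\zent G$, and let $\theta\in\Irr(Z)$ with
$\Irr(B|\theta)\neq\emptyset$. Then no ordering of $\Irr(B|\theta)$ and
$\IBr(B)$ splits the matrix of decomposition numbers $(d_{\chi\varphi})$ into
two diagonal blocks.
\end{thmD}

The existing proof of Theorem B has several layers. In \cite{Ri}, the
$\theta$-blocks are shown to be well defined by building a common central
extension of two representation groups and following blocks through it.
Conjecture A is then translated into a conjecture of G.~Malle and G.~Navarro
\cite{MN}, which B.~Sambale \cite{Sa} derives from Brauer's. His argument rests
in turn on two substantial results. One is a lemma on the focal subgroup
\cite[Lemma 4.3]{DGMP}, which belongs to the theory of transfer along
characteristic bisets of fusion systems. The other is the $*$-construction of
generalized characters of M.~Brou\'e and L.~Puig \cite{BP}.

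We use none of these results. We describe the $\theta$-blocks by a congruence
in which the choice of projective representation visibly cancels. We are then
free to choose one that is an ordinary representation on $D_\theta$. This
leaves only the following split case of the bijection found by Sambale, which
we prove in full.

\begin{thmE}
Let $B$ be a block of $G$ with defect group $D=Z\times E$, where
$Z\le\zent G$. Then for every $\lambda\in\Irr(Z)$ there is a
degree-preserving bijection $\Irr(B|1_Z)\to\Irr(B|\lambda)$.
\end{thmE}

None of Theorems B--E is new, and the proof also owes several ideas to earlier
work. The plan of twisting by an extension of $\lambda$ that respects fusion is
Sambale's. To find the extension, we correct fixed point numbers from the top
down, a device of C.~Broto, R.~Levi and B.~Oliver
\cite[Proposition 5.5]{BLO} that was developed by S.~P.~Reeh \cite{Re}. Because
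$D$ splits, we need only apply it to the coset spaces of the complements of
$Z$, and no biset or transfer map appears. The twist itself is an automorphism
of the block algebra constructed by M.~Linckelmann; our argument for it is a
condensed form of the second proof in \cite[Section 3]{Li}. Finally, our
congruence is the one suggested by the block theory of twisted group algebras
(compare \cite{Rey}).

Section \ref{prelim} lists the standard facts on blocks that we assume.
Section \ref{theta} deals with $\theta$-blocks. Theorem E is proved in Section
\ref{secE}, and Theorems B, C and D in Section \ref{secB}.

\section{Background on $p$-blocks}\label{prelim}

Our notation is that of \cite{Is} and \cite{Na}. Let $M$ be a maximal ideal
containing $p$ in the ring of algebraic integers. For $\chi\in\Irr(G)$ and
$g\in G$, put $\omega_\chi(g)=|g^G|\chi(g)/\chi(1)$. In this section, $B$ is a
block of $G$ with defect group $D$.

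\begin{thm}\label{basic}
Let $\chi\in\Irr(B)$.
\begin{enumerate}[label=(\alph*)]
\item A character $\psi\in\Irr(G)$ lies in $B$ if and only if
$\omega_\psi\equiv\omega_\chi \pmod M$.
\item Consider the Sylow $p$-subgroups of the groups $\cent Gg$ with
$\omega_\chi(g)\notin M$. Those of least order are the defect groups of $B$.
\item If $Z$ is a central $p$-subgroup of $G$, then $Z\le D$ and
$\Irr(B|1_Z)=\Irr(\bar B)$ for a block $\bar B$ of $G/Z$ with defect group
$D/Z$. Also, $\IBr(\bar B)=\IBr(B)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is the definition of a block. For (b) and (c), see Theorem 4.4,
Corollary 4.5 and Theorems 4.8 and 9.10 of \cite{Na}.
\end{proof}

Suppose that $U\le\zent G$ has Sylow $p$-subgroup $Z$, and let
$\nu\in\Irr(U)$. Distinct $p'$-roots of unity are distinct modulo $M$, so by
(a) all characters in $B$ lie over the same character of the $p'$-part of $U$.
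Hence
\begin{equation}\label{ppart}
\Irr(B|\nu)=\Irr(B|\nu_Z)\qquad\text{whenever }\Irr(B|\nu)\ne\emptyset .
\end{equation}

Let $\cO$ be a complete discrete valuation ring whose field of fractions $K$
has characteristic zero and contains the $|G|$-th roots of unity, and whose
residue field $F=\cO/\fp$ is algebraically closed of characteristic $p$. Let
$A=\cO Gb$ be the block algebra of $B$, with identity $b$. For $Q\le D$, we
write $A^Q$ for the centralizer of $Q$ in $A$, and $\Br_Q:A^Q\to F\cent GQ$ for
the Brauer homomorphism.

We have $b=\Tr_D^G(a_0)$ for some $a_0\in A^D$. Decompose $b$ into primitive
idempotents of $A^D$. As $\zent A$ is local, one of them, say $i$, makes
$\Tr_D^G(a_0i)$ a unit of $\zent A$. Dividing by this unit, we obtain
\begin{equation}\label{trace}
b=\sum_{gD\in G/D}gag^{-1}\qquad\text{with } a=ai\in A^D .
\end{equation}
Moreover $\Br_D(i)\neq0$. Otherwise $b$ would be, modulo $\fp$, a sum of traces
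from proper subgroups of $D$, contrary to $\Br_D(b)\ne 0$. We fix this
\textbf{source idempotent} $i$. The next theorem is the standard Sylow theory
of Brauer pairs.

\begin{thm}\label{sylow}
For each $Q\le D$ there is a unique block idempotent $e_Q$ of $F\cent GQ$ with
$\Br_Q(i)e_Q=\Br_Q(i)$. Call $\phi:Q\to D$ a \textbf{fusion map} if it is
conjugation by some $g\in G$ with $ge_Qg^{-1}=e_{\phi(Q)}$, and call two
subgroups or elements of $D$ \textbf{fused} if a fusion map carries one onto
the other. Then the following hold.
\begin{enumerate}[label=(\alph*)]
\item Conjugations by elements of $D$ are fusion maps, and so are
restrictions, composites and inverses of fusion maps.
\item The inner automorphisms of $D$ have index prime to $p$ in the group of
fusion maps $D\to D$.
\item Each class of fused subgroups has a member $R$ such that every member
$Q$ is carried onto $R$ by a fusion map $\norm DQ\to\norm DR$.
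\end{enumerate}
\end{thm}

\begin{proof}
See \cite[\S 40]{Th} for the idempotents $e_Q$, and Theorem IV.3.2 and Lemma
I.2.6(c) of \cite{AKO} for the rest.
\end{proof}

For $u\in D$, write $\Br_u=\Br_{\langle u\rangle}$ and
$e_u=e_{\langle u\rangle}$. If $z\in D\cap\zent G$, then
$\cent G{uz}=\cent Gu$ and $e_{uz}=e_u$. So if $u$ and $v$ are fused, then so
are $uz$ and $vz$. We also need the following well-known fact, due to Puig.

\begin{lem}\label{basis}
The algebra $S=iAi$ has an $\cO$-basis that is permuted by left and right
multiplication by $D$. If $uw=wv$ for a basis element $w$ and $u,v\in D$, then
$u$ and $v$ are fused.
\end{lem}

\begin{proof}
Let $D\times D$ act on $\cO G$ by $(u,v)x=uxv^{-1}$. Then $S$ is a direct
summand of $\cO G$. Summands of permutation modules for $p$-groups are
permutation modules, and this gives the basis.

Let $T=\langle(u,v)\rangle$. The Brauer quotient of a permutation module at
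$T$ has the $T$-fixed basis elements as a basis (see \cite[\S27]{Th}). Hence $w$
has a nonzero image $\bar w$ in the Brauer quotient of $\cO G$, which is the
$F$-span of $\Omega=\{g\in G\mid ug=gv\}$. From $w=iwi$ we get
$\bar w=\Br_u(i)\,\bar w\,\Br_v(i)$. So $e_uge_v\ne0$ for some $g\in\Omega$.
Then $gvg^{-1}=u$ and $ge_vg^{-1}=e_u$.
\end{proof}

\section{Projective representations and $\theta$-blocks}\label{theta}

Let $(G,N,\theta)$ be a character triple. We call a projective representation
$\cP$ of $G$ \textbf{admissible} if $\cP_N$ is a representation affording
$\theta$, if $\cP(gn)=\cP(g)\cP(n)$ and $\cP(ng)=\cP(n)\cP(g)$ for $g\in G$ and
$n\in N$, and if the values of its factor set $\alpha$ are roots of unity. Such
a $\cP$ exists, and $\alpha$ is then a normalized factor set of $G/N$. For
these facts and the Clifford theory below, see \cite[Chapter 11]{Is} or
\cite[Chapter 5]{Na2}.

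\begin{lem}\label{change}
If $\cP$ is admissible, then the admissible projective representations are,
up to similarity, the $\xi\cP$, where $\xi$ is a function from $G/N$ to the
roots of unity with $\xi(1)=1$.
\end{lem}

\begin{proof}
Each such $\xi\cP$ is admissible. If $\cP'$ is admissible, we may assume that
$\cP'_N=\cP_N$. Then $\cP(g)^{-1}\cP'(g)$ commutes with $\cP(N)$, so it is a
scalar $\xi(gN)$. The numbers $\xi(x)\xi(y)\xi(xy)^{-1}$ are quotients of values
of the two factor sets. Hence some positive power of $\xi$ is a homomorphism,
and the values of $\xi$ are roots of unity.
\end{proof}

Let $U$ be the group generated by the values of $\alpha$, and let $H$ be the
set $G/N\times U$ with the product
$$(x,c)(y,d)=(xy,\alpha(x,y)cd).$$
This is a central extension of $G/N$ by $U$; it is the group $\hat G/N$ of
\cite{Ri}. Define $\nu\in\Irr(U)$ by $\nu(c)=c^{-1}$. Every
$\chi\in\Irr(G|\theta)$ is afforded by $\cQ_\chi\otimes\cP$, where $\cQ_\chi$ is
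a projective representation of $G/N$ with factor set $\alpha^{-1}$, unique up
to similarity. The formula
$$\chi^*(x,c)=c^{-1}\tr\cQ_\chi(x)$$
defines a bijection $\Irr(G|\theta)\to\Irr(H|\nu)$, the standard bijection of
\cite{Ri}, and $\chi^*(1)=\chi(1)/\theta(1)$.

\begin{defi}[Rizo]
A \textbf{$\theta$-block} is a non-empty set of the form
$\{\chi\in\Irr(G|\theta)\mid\chi^*\in\Irr(B)\}$, where $B$ is a block of $H$.
Its \textbf{$\theta$-defect groups} are the images in $G/N$ of the defect groups
of $B$.
\end{defi}

For a given $\cP$, it is clear that the $\theta$-blocks partition
$\Irr(G|\theta)$, and that the $\theta$-defect groups of each form a conjugacy
class of $p$-subgroups of $G/N$. For $x\in G/N$, put
$$\omega^{\cP}_\chi(x)=|x^{G/N}|\,\frac{\tr\cQ_\chi(x)}{\tr\cQ_\chi(1)} .$$

\begin{thm}\label{canonical}
Let $\chi,\psi\in\Irr(G|\theta)$, and let $B_\theta$ be the $\theta$-block of
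$\chi$.
\begin{enumerate}[label=(\alph*)]
\item We have $\psi\in B_\theta$ if and only if
$\omega^{\cP}_\psi\equiv\omega^{\cP}_\chi\pmod M$.
\item Consider the Sylow $p$-subgroups of the groups $\cent{G/N}x$ with
$\omega^{\cP}_\chi(x)\notin M$. Those of least order are the $\theta$-defect
groups of $B_\theta$.
\item Neither $B_\theta$ nor its $\theta$-defect groups depend on $\cP$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $h=(x,c)\in H$, and suppose that $\chi^*(h)\ne0$. An element of $H$ whose
image centralizes $x$ conjugates $h$ to $hd$ for some $d\in U$, and
$\chi^*(h)=\chi^*(hd)=d^{-1}\chi^*(h)$ forces $d=1$. Thus $\cent Hh$ is the full
preimage of $\cent{G/N}x$, and so
$$\omega_{\chi^*}(h)=c^{-1}\omega^{\cP}_\chi(x).$$
If $\chi^*(h)=0$, then both sides of this equation vanish. Now (a) and (b) are
parts (a) and (b) of Theorem \ref{basic} for $H$.

Replacing $\cP$ by $\xi\cP$ multiplies every $\cQ_\chi$, and hence every
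$\omega^{\cP}_\chi$, by $\xi^{-1}$. Roots of unity are units modulo $M$, so (c)
follows from Lemma \ref{change}.
\end{proof}

\begin{cor}\label{reduce}
Let $B_\theta$ be a $\theta$-block with $\theta$-defect group $D_\theta/N$.
There are a finite group $H$, a central $p$-subgroup $Z$ of $H$, a character
$\lambda\in\Irr(Z)$ and a block $B$ of $H$ with defect group $D$ such that:
\begin{enumerate}[label=(\alph*)]
\item $D/Z\cong D_\theta/N$ and $|H:D|_p=|G:D_\theta|_p$;
\item there is a bijection $B_\theta\to\Irr(B|\lambda)$ that divides degrees by
$\theta(1)$;
\item if $\theta$ extends to $D_\theta$, then $Z$ is a direct factor of $D$.
\end{enumerate}
\end{cor}

\begin{proof}
First we choose $\cP$. If $\theta$ extends to $D_\theta$, then Lemma
\ref{change} for $(D_\theta,N,\theta)$ gives a function $\xi$ on $D_\theta/N$
such that $\xi\cP_{D_\theta}$ is an ordinary representation. Extend $\xi$ to
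$G/N$ by the value $1$, and replace $\cP$ by $\xi\cP$, as Theorem
\ref{canonical} allows. In this case $\alpha$ is now trivial on $D_\theta/N$.

Let $B$ be the block of $H$ that defines $B_\theta$, and let $D$ be a defect
group of $B$ with image $D_\theta/N$. Let $Z$ be the Sylow $p$-subgroup of $U$,
and let $\lambda=\nu_Z$. Then $D\cap U=Z$ by Theorem \ref{basic}(c), which gives
(a), while (b) follows from \eqref{ppart}. In the situation of (c), the set
$E=\{(x,1)\mid x\in D_\theta/N\}$ is a subgroup and $DU=E\times U$. Taking Sylow
$p$-subgroups, we get $D=E\times Z$.
\end{proof}

\section{Theorem E}\label{secE}

We return to the notation of Section \ref{prelim}. Throughout this section,
$D=Z\times E$ with $Z\le\zent G$, and $\lambda\in\Irr(Z)$.

\begin{lem}\label{stable}
The character $\lambda$ extends to a linear character $\eta$ of $D$ that takes
equal values on fused elements.
\end{lem}

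\begin{proof}
We work with formal integer combinations $X$ of $D$-sets $D/Q$ with
$Q\cap Z=1$. The size $|X|$ and the numbers $|X^T|$ of points fixed by subgroups
$T\le D$ are defined by linearity. We claim that there is such an $X$ for which
$|X|/|Z|$ is prime to $p$ and $T\mapsto|X^T|$ is constant on each class of fused
subgroups.

Fused subgroups have the same intersection with $Z$. So the subgroups
$E_1,\dots,E_r$ fused to $E$ are complements of $Z$, and are normal in $D$. By
Theorem \ref{sylow}(c) they form one orbit under the fusion maps $D\to D$, and
so $p\nmid r$ by Theorem \ref{sylow}(b). Start with $X=\sum_jD/E_j$. Then
$|X|/|Z|=r$. For $|T|\ge|E|$, the number $|X^T|$ is $|Z|$ if $T$ is some $E_j$,
and is $0$ otherwise.

We now treat the classes of subgroups smaller than $E$, in decreasing order of
the size of their members. If these meet $Z$ nontrivially, then they fix no
points and there is nothing to do. Otherwise, choose $R$ in the class as in
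Theorem \ref{sylow}(c). Let $Q$ be any member, and let
$\phi:\norm DQ\to\norm DR$ be a fusion map with $\phi(Q)=R$. The group
$W=\norm DQ/Q$ acts on $X^Q$ and, through $\phi$, on $X^R$. By the orbit counting
formula, both
$$\sum_{uQ\in W}|X^{\langle Q,u\rangle}|\qquad\text{and}\qquad
\sum_{uQ\in W}|X^{\phi(\langle Q,u\rangle)}|$$
are multiples of $|W|$. Their terms agree for $u\notin Q$, because larger
subgroups have already been treated. Hence $|X^R|-|X^Q|=c_Q|W|$ for an integer
$c_Q$.

Add $\sum c_Q\,D/Q$ to $X$, taking one $Q$ from each $D$-conjugacy class within
our class. On $D/Q$, the subgroup $Q$ fixes $|W|$ points, and a subgroup of order
at least $|Q|$ that is not $D$-conjugate to $Q$ fixes none. So the fixed point
numbers become constant on this class, and do not change on earlier classes.
Also, $|D/Q|/|Z|=|E|/|Q|$ is divisible by $p$, so $|X|/|Z|$ is unchanged modulo
$p$. This proves the claim.

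Let $\rho$ be the part of the virtual permutation character of $X$ that lies
over $\lambda$, so that
$$\rho(u)=\frac1{|Z|}\sum_{z\in Z}\lambda(z)^{-1}|X^{\langle uz\rangle}| .$$
It has degree $n=|X|/|Z|$. It takes equal values on fused elements, by the
remark after Theorem \ref{sylow}. The same is true of the linear character
$\det\rho$, whose value at $u$ is determined by the values $\rho(u^j)$. Since
$(\det\rho)_Z=\lambda^n$ and $p\nmid n$, a suitable power of $\det\rho$ is the
required $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem E]
It is enough to find an $\cO$-algebra automorphism $\sigma$ of $A$ with
$\sigma(zb)=\lambda(z)zb$ for $z\in Z$, for then $\chi\mapsto\chi\circ\sigma$ is
the desired bijection.

For a linear character $\mu$ of $D$, let $L_\mu$ be the $A$-$A$-bimodule
obtained from $Ai\otimes_{\cO}iA$ by imposing the relations
$$xu\otimes y=\mu(u)\,x\otimes uy\qquad(u\in D).$$
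It is $\cO$-free, because $Ai$ is a projective right $\cO D$-module. Since
$\mu\equiv1\pmod\fp$, the bimodule $\bar L=L_\mu/\fp L_\mu$ does not depend on
$\mu$. With $a$ as in \eqref{trace}, the element
$$t=\sum_{gD\in G/D}ga\otimes ig^{-1}\in L_1$$
commutes with $G$, and the multiplication map $L_1\to A$ sends it to $b$.
Therefore $\epsilon(x\otimes y)=xty=xyt$ defines an idempotent bimodule
endomorphism of $L_1$ with image $At\cong A$. Note that
$\epsilon(x\otimes y)=xmy$, where the element $m=iti$ of
$iL_1i=S\otimes_{\cO D}S$ commutes with $D$.

Let $\eta$ be as in Lemma \ref{stable}. We carry $\epsilon$ over to $L_\eta$.
Choose one element $w$ in each $(D\times D)$-orbit of the basis in Lemma
\ref{basis}, and define a linear map $\tau:S\to S$ by
$$\tau(uwv)=\eta(uv)^{-1}uwv\qquad(u,v\in D).$$
This is well defined: if $uwv=w$, then $u$ and $v^{-1}$ are fused, so
$\eta(uv)=1$. For all $x\in S$ we have $\tau(x)\equiv x\pmod{\fp S}$ and
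$\tau(uxv)=\eta(uv)^{-1}u\tau(x)v$. Consequently
$x\otimes y\mapsto\tau(x)\otimes y$ is a well-defined map
$\Theta:S\otimes_{\cO D}S\to L_\eta$, and $m'=\Theta(m)$ satisfies
$$um'=\eta(u)\Theta(um)=\eta(u)\Theta(mu)=\eta(u)m'u\qquad(u\in D).$$
This says that $\epsilon'(x\otimes y)=xm'y$ defines a bimodule endomorphism of
$L_\eta$. As $m$ and $m'$ have the same image in $\bar L$, the maps $\epsilon$
and $\epsilon'$ induce the same idempotent endomorphism of $\bar L$.

Since $\cO$ is complete, this idempotent lifts to an idempotent of the algebra
$\cO[\epsilon']$. The image of the lift is a direct summand $Y$ of $L_\eta$ with
$Y/\fp Y\cong A/\fp A$ as bimodules. Let $y_0\in Y$ map to the identity of
$A/\fp A$. The maps $x\mapsto xy_0$ and $x\mapsto y_0x$ from $A$ to $Y$ are onto
by Nakayama's lemma, and so they are bijective by comparing ranks. Hence the
equation
$$xy_0=y_0\sigma(x)$$
defines an automorphism $\sigma$ of $A$. Finally, let $z\in Z$. Since $z$ is
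central in $G$, the relations of $L_\eta$ give $zy=\lambda(z)yz$ for all
$y\in L_\eta$. Thus $\sigma(zb)=\lambda(z)zb$.
\end{proof}

\section{Theorems B, C and D}\label{secB}

\begin{proof}[Proof of Theorem B]
If $N=1$, then we may take $\cP$ trivial, so that $H=G$. The $\theta$-blocks and
$\theta$-defect groups are then the usual blocks and defect groups, and
Conjecture A is Brauer's conjecture.

Conversely, let $B_\theta$ and $D_\theta$ be as in Conjecture A, with $\theta$
extending to $D_\theta$. Take $H$, $Z$, $\lambda$, $B$ and $D$ from Corollary
\ref{reduce}, and let $\bar B$ be the block of $H/Z$ given by Theorem
\ref{basic}(c). As $Z$ is a direct factor of $D$, Theorem E applies, and we have
bijections
$$B_\theta\longrightarrow\Irr(B|\lambda)\longrightarrow\Irr(B|1_Z)=\Irr(\bar B)$$
whose composite divides degrees by $\theta(1)$. The defect group $D/Z$ of
$\bar B$ is isomorphic to $D_\theta/N$, and $|H/Z:D/Z|_p=|G:D_\theta|_p$. So
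Conjecture A for $B_\theta$ is exactly Brauer's conjecture for $\bar B$.
\end{proof}

Theorems C and D do not need Section \ref{secE}. They follow from the next
lemma. In \cite{Ri}, part (a) is quoted from earlier work, and part (b) is
derived from relative orthogonality relations.

\begin{lem}\label{modp}
Let $Z$ be a central $p$-subgroup of $G$, let $\lambda\in\Irr(Z)$, and let $B$
and $\bar B$ be as in Theorem \ref{basic}(c).
\begin{enumerate}[label=(\alph*)]
\item We have $|\Irr(B|\lambda)|\le|\Irr(\bar B)|$.
\item For $\varphi,\varphi'\in\IBr(B)$, the sum
$\sum_{\chi\in\Irr(B|\lambda)}d_{\chi\varphi}d_{\chi\varphi'}$ is the Cartan
invariant $c_{\varphi\varphi'}$ of $\bar B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A_\lambda$ be the quotient of $A$ by the relations $zb=\lambda(z)b$ for
$z\in Z$. It is $\cO$-free, since $A$ is projective over $\cO Z$. The algebra
$K\otimes A_\lambda$ is a product of matrix algebras indexed by
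$\Irr(B|\lambda)$. As $\lambda\equiv1\pmod\fp$, the algebra
$A_\lambda/\fp A_\lambda=A_{1_Z}/\fp A_{1_Z}$ is the block algebra of $\bar B$
over $F$.

The center of $A_\lambda$ is a pure $\cO$-submodule of rank $|\Irr(B|\lambda)|$.
Its reduction therefore embeds in the center of $A_\lambda/\fp A_\lambda$, which
has dimension $|\Irr(\bar B)|$. This is (a). If $f$ and $f'$ are primitive
idempotents of $A$ belonging to $\varphi$ and $\varphi'$, then the sum in (b) is
the rank of $fA_\lambda f'$. This equals the dimension of
$f(A_\lambda/\fp A_\lambda)f'$, which is $c_{\varphi\varphi'}$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Assume the inequality for blocks. By Corollary \ref{reduce} and Lemma
\ref{modp}(a),
$$|B_\theta|=|\Irr(B|\lambda)|\le|\Irr(\bar B)|\le|D/Z|=|D_\theta/N| .$$
The other implication is the case $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem D]
By \eqref{ppart}, we may assume that $Z$ is a $p$-group. If the matrix split
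into two diagonal blocks, then so would the Cartan matrix of $\bar B$, by Lemma
\ref{modp}(b). But the Cartan matrix of a block is indecomposable.
\end{proof}

\end{document}
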